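# Exact Sub-leading Momentum Tail and Three-Body Contact of N Bosons in Two Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Contact parameters tie the tail of the momentum distribution to short-distance correlations. For bosons in two dimensions, the term that follows $C_2/k^4$ has been known only for three-body bound states, and only through its leading logarithm. We derive the complete $k^{-6}$ term for any number of identical bosons with zero-range interactions, in any state with finite $\langle H^4\rangle$, and bound the remainder by a higher power of $1/k$. The term is a cubic polynomial in $\ln k$. Its three logarithms are fixed in closed form by a single three-body contact, which also counts closely spaced triples of particles. For trimers, the result corrects the published leading coefficient.

## I. Introduction

Few statements about a strongly interacting quantum gas hold whatever its state and particle number. Tan's relations are among them [1]. They connect the $C_2/k^4$ tail of the momentum distribution $n(k)$ to pair correlations and thermodynamics, and they apply to bosons in both two (2D) and three (3D) dimensions [2]. In 3D the next term is also understood for arbitrary particle number. It is log-periodic, with an amplitude set by a three-body contact [3,4] that has been measured [5].

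Much less is known in 2D. Bellotti *et al.* [6] studied the two bound states of three identical bosons and found

$$n(k)\to \frac{C_2}{k^4}+C_3\frac{\ln^3k}{k^6}.\tag{1}$$

They proposed the second term as a probe of dimensionality. The calculation was later extended to trimers with unequal masses [7], and the tails of resonant trimers have been followed through non-integer dimensions [8]. Equation (1) omits terms that are smaller only by powers of $\ln k$. It also does not say what happens when more particles are present.

Two other developments are close to this problem. Werner and Castin obtained the $k^{-6}$ term for two-component fermions, where it has no logarithms [9]. Liang, Yu and Tan recently constructed the zero-energy wave function of three bosons in 2D and used it to approximate the triplet correlations of the dilute gas [10].

In this paper we determine the whole $k^{-6}$ term for $N$ bosons. We assume no factorization of the wave function at short distances. The required structure is derived, with error bounds, from the $N$-body integral equation. To our knowledge, this is the first derivation of the term for $N>3$, and the first determination of its lower logarithms for any $N$.

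## II. Method

We consider $N\ge3$ identical bosons of mass $m$, with a zero-range interaction of dimer binding energy $E_2$. We set $\hbar=m=E_2=1$. Let $T=\frac12\sum_i k_i^2$ and $G=(T+\lambda)^{-1}$, where $\lambda$ is a large constant. For the pair (12) we write

$$\mathbf P=\mathbf k_1+\mathbf k_2,\qquad \mathbf p=\tfrac12(\mathbf k_1-\mathbf k_2),\qquad T_s=\tfrac14P^2+\tfrac12\sum_{j\ge3}k_j^2,\qquad \omega^2=T_s+\lambda,$$

so that $G=(p^2+\omega^2)^{-1}$.

We use the following known result [11–13]. The zero-range Hamiltonian $H$ is self-adjoint and bounded below. For large $\lambda$, a state $\Psi$ in its domain is recovered from $g=(H+\lambda)\Psi$ through

$$\Psi=G\Big(g+\sum_{i<j}f_{ij}\Big),\tag{2}$$

where $f_{12}=f(\mathbf P;\mathbf k_3,\dots,\mathbf k_N)$ and the other $f_{ij}$ follow by permutation. The spectator function $f$ does not depend on $\lambda$. It is the unique square-integrable solution of

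$$\pi\ln(\omega^2)\,f=\int d^2p\;G\Big(g+\sum_{(ij)\neq(12)}f_{ij}\Big).\tag{3}$$

Our only assumption is that $H\Psi$ is also in the domain of $H$, which means $\langle H^4\rangle<\infty$. We call its spectator function $f_H$. The assumption covers wave packets of bounded energy and all bound clusters. For a cluster at rest, everything below is read in the sector of zero total momentum.

Stationary states in a trap $U$ are also covered if the trap potential and its first two derivatives are bounded. In that case $H\Psi=(E-U)\Psi$, and multiplication by $U$ preserves the domain. It leaves the contact condition intact, and $\nabla U\cdot\nabla\Psi$ is square integrable because the relative force on a pair vanishes linearly with its separation.

The momentum distribution is normalized to $\int d^2k\,n=N$. We always average it over the direction of $\mathbf k$.

## III. Large-momentum limit

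Two limits of $f$ matter at order $k^{-6}$. In the first, one spectator has a large momentum $\mathbf q$ relative to the pair. In the second, two spectators have a large relative momentum $\mathbf q$. With $Y$ denoting the remaining variables, Appendix A shows that in these two cases

$$f\simeq A(Y)\,\frac{L(q)}{q^2}\qquad\text{and}\qquad f\simeq\frac{B(Y)}{q^2},\qquad\text{where}\quad L(q)=\ln\frac{3\sqrt3\,q}{8}.\tag{4}$$

The corrections are smaller by a power of $q$, and there is no series in $1/\ln q$. The first profile is the momentum-space counterpart of the zero-energy amplitude of Ref. [10]. What we add is that it governs every $N$-body state of the class above.

We define

$$C_2=N(N-1)\!\int\!|f|^2,\qquad C_3=\frac{11\pi}{3}N(N-1)(N-2)\!\int\! dY\,|A|^2,\tag{5}$$

and $C_{22}=N(N-1)(N-2)(N-3)\int dY|B|^2$. All three are finite. Our main result, derived in Appendices B and C, is

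$$\boxed{\;n(k)=\frac{C_2}{k^4}+\frac{C_3\,(L^3-b_2L^2-b_1L)+D}{k^6}+\delta n(k)\;}\tag{6}$$

with $L=L(k)$ and

$$b_2=\frac{3}{22}(1+9\mu_0)=0.48943\ldots,\qquad b_1=\frac{3}{22}(1-15\mu_0+9\mu_1)=1.23822\ldots,\tag{7}$$

$$\mu_0=\ln\frac43,\qquad \mu_1=\frac{\pi^2}{6}-\mathrm{Li}_2\Big(\frac14\Big).$$

For every $\gamma<1$, the remainder obeys

$$\int_{K<k<2K}d^2k\,|\delta n(k)|\le \frac{c_{N,\gamma}}{K^{4+\gamma}}\,\big\|(H+\lambda)^2\Psi\big\|^2\tag{8}$$

at large $K$. Its mean size on a momentum shell is therefore $O(k^{-6-\gamma})$. The bound is quadratic in $\Psi$, so Eq. (6) extends to mixed states with finite $\langle H^4\rangle$.

The constant term is a subtracted second moment of the spectator function:

$$\begin{aligned}D=\lim_{\Lambda\to\infty}\Big[&N(N-1)\!\int_{T_s<\Lambda}\!(P^2-2T_s)|f|^2+\frac{C_3}{88}\ln^3\frac{9\Lambda}{16}+\pi C_{22}\ln\Lambda\Big]\\&+2N(N-1)\,\mathrm{Re}\!\int\! f^*f_H+b_0C_3 .\end{aligned}\tag{9}$$

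The pure number $b_0$ is given by convergent integrals in Appendix C. Equation (9) is the bosonic counterpart of the fermionic coefficient of Ref. [9].

The logarithms in Eq. (6) come from four contributions of each triple of particles, which we label as in Ref. [6]. In units of $\pi k^{-6}\int dY|A|^2$, and apart from terms absorbed in $C_2$ and $D$, they are

$$\begin{aligned}
n_1&=\tfrac43L^2,\\
n_2&=4L^3+(4\mu_0-\tfrac83)L^2-4\mu_0L,\\
n_3&=-\tfrac23L^3-(\tfrac73+\mu_0)L^2-(1-7\mu_0+\mu_1)L,\\
n_4&=4L^3+(\tfrac83-12\mu_0)L^2+(12\mu_0-8\mu_1)L.
\end{aligned}\tag{10}$$

For $N\ge4$, configurations with two separate close pairs also produce terms proportional to $\ln k/k^6$. These cancel exactly.

### A. Universal behavior

The numbers $b_1$ and $b_2$ depend on neither the state nor the particle number. One contact therefore controls all three logarithms.

This contact also has a meaning in coordinate space. Let $\mathcal N_3(R)$ be the mean number of triples for which $(r_{12}^2+r_{13}^2+r_{23}^2)/3<R^2$. We show in Appendix B that

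$$\lim_{R\to0}\frac{\mathcal N_3(R)}{R^4\ln^6R}=\frac{3\pi}{176}\,C_3 .\tag{11}$$

We also show there that $C_3>0$ in the ground state of an $N$-boson cluster. The logarithms are thus present for every $N$.

### B. Trimer states

For a trimer at rest, $A$ is a number. With the normalization $\int d^2k\,n=1$ of Ref. [6], Eq. (6) becomes

$$n(k)=\frac{C_2}{k^4}+\frac{22\pi A^2}{3}\,\frac{L^3-b_2L^2-b_1L}{k^6}+\frac{\text{const}}{k^6}+O(k^{-6-\gamma}).\tag{12}$$

Here the error bound holds pointwise.

The ratio $C_3/A^2=22\pi/3\simeq23.0$ differs from the value of about 16 implied by the numbers in Ref. [6]. The discrepancy can be traced to

$$n_4(k)=2\int d^2q\,\frac{f(q)\,f(|\mathbf k+\mathbf q|)}{(E_3+k^2+q^2+\mathbf k\cdot\mathbf q)^2},$$

where $E_3$ is the trimer binding energy. The integrand is large near $\mathbf q=0$ and near $\mathbf q=-\mathbf k$. Exchanging the two unobserved bosons maps one region onto the other, so each contributes $2\pi A^2\ln^3k/k^6$. The value given in Refs. [6,7] accounts for only one of them.

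## IV. Dimensional crossover

In 3D, the first correction to $C_2/k^4$ decays as $k^{-5}$ and oscillates in $\ln k$ [3,4]. Equation (6) puts the 2D side of this comparison on the same $N$-body footing. The test of dimensionality proposed in Ref. [6] therefore does not require a sample of isolated trimers.

The test also becomes sharper. In 2D, a plot of $k^6[n(k)-C_2/k^4]$ against the known function $L^3-b_2L^2-b_1L$ must approach a straight line, with slope $C_3$ and intercept $D$. This statement concerns the strict 2D limit. We do not treat momenta comparable to the inverse transverse confinement length.

## V. Experimental implementation

In physical units, $L=\ln[3\sqrt3\,\hbar k/(8\sqrt{mE_2})]$. Once the dimer energy is known, the shape of the logarithmic term has no adjustable parameter.

The lower logarithms matter at any realistic momentum. The ratio of $L^3-b_2L^2-b_1L$ to $\ln^3k$ is 0.60 at $k=10^2$, 0.74 at $k=10^3$, and still only 0.87 at $k=10^6$. A fit to Eq. (1) would therefore misjudge $C_3$ considerably. Equation (11) offers an independent determination of the same contact from particle positions.

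## VI. Summary and Outlook

We have obtained the momentum distribution of $N$ bosons in 2D through order $k^{-6}$, with a power-law bound on the remainder. A single three-body contact fixes all logarithms at this order, as well as the number of close triples.

Our error constant depends on $N$, and we have not shown that it is uniform in the thermodynamic limit. For general states, the remainder is controlled on momentum shells rather than pointwise. Removing these restrictions, and treating unequal masses and transverse confinement, are natural next steps.

## Appendix A: Asymptotic form of the spectator function

Fix $0<\gamma<1$ and put $s=(1+\gamma)/2$. In this appendix, $\lesssim$ hides constants that depend only on $N$ and $\gamma$. We take $\lambda$ large compared with these constants.

### 1. Channels

The right-hand side of Eq. (3) is $S_0+\sum_\beta\mathcal K_\beta f$, where $S_0=\int d^2p\,Gg$. In each channel $\beta$, the arguments of $f$ split with unit Jacobian into a relative momentum $\mathbf q$ and other variables $Y$. There are two kinds of channel.

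*Atom–pair channels.* For a spectator $j$, let $\mathbf q=(2\mathbf k_j-\mathbf P)/3$. The variables $Y$ are $\mathbf Q=\mathbf P+\mathbf k_j$ and the other spectator momenta. Then $\omega^2=\frac34q^2+M^2$, with $M=M_\beta(Y)$. The terms $f_{1j}+f_{2j}$ give

$$\mathcal K_\beta f=2\int d^2q'\,\frac{f(\mathbf q',Y)}{q^2+q'^2+\mathbf q\cdot\mathbf q'+M^2}.\tag{A1}$$

*Pair–pair channels.* For spectators $j$ and $l$, let $\mathbf q=(\mathbf k_j-\mathbf k_l)/2$. The variables $Y$ are $\mathbf P$, $\mathbf P'=\mathbf k_j+\mathbf k_l$ and the other spectator momenta. Then $\omega^2=q^2+M^2$. The term $f_{jl}$ gives

$$\mathcal K_\beta f=\int d^2q'\,\frac{f(\mathbf q',\tilde Y)}{q^2+q'^2+M^2},\tag{A2}$$

where $\tilde Y$ is $Y$ with $\mathbf P$ and $\mathbf P'$ exchanged.

Regard $\omega^2-\lambda$ as a squared Euclidean norm. Varying $\mathbf q$ at fixed $Y$ moves parallel to a two-dimensional subspace $V_\beta$, and $M_\beta^2-\lambda$ is the squared distance to $V_\beta$. Different $V_\beta$ meet only at the origin. Hence, for $\beta'\ne\beta$,

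$$M_\beta+M_{\beta'}\gtrsim\omega,\qquad M_{\beta'}\gtrsim|\mathbf q-\mathbf q_{\beta'}(Y)|,\tag{A3}$$

where $\mathbf q_{\beta'}(Y)$ minimizes $M_{\beta'}$ at fixed $Y$.

Let $M_*=\min_\beta M_\beta$. Define the cone $\Gamma_\beta$ by $q>\rho$, where $\rho=\kappa M_\beta$ and $\kappa\geq1$ is a large constant depending only on $N$. By Eq. (A3), the cones are disjoint. On $\Gamma_\beta$ we have $M_*=M_\beta$ and $M_{\beta'}\gtrsim\omega$. Outside all cones, $M_*\gtrsim\omega$.

### 2. A weighted bound

We first show that

$$\|(\omega M_\beta)^s\,\mathcal K_\beta h\|_2\lesssim\|(\omega M_*)^sh\|_2 .\tag{A4}$$

At fixed $Y$, Eq. (A3) gives $(M/M_*)^s\lesssim1+v(\mathbf q)$. Here $v$ is the sum of the functions $(M/|\mathbf q-\mathbf q_{\beta'}|)^s$, each restricted to a disc of radius $M$ around $\mathbf q_{\beta'}$. Since $s<1$, we have $\|v\|_2\lesssim M$. The weighted kernel of $\mathcal K_\beta$ is then bounded by a constant times

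$$\frac{(\omega/\omega')^s}{\omega^2+\omega'^2}+\omega^{s-2}M^{-s}v(\mathbf q').\tag{A5}$$

The first part is a bounded operator by the Schur test with test function $1/\omega$, because

$$\int_0^\infty d\omega'\,\frac{(\omega/\omega')^{\pm s}}{\omega^2+\omega'^2}\propto\frac1\omega .$$

The second part has Hilbert–Schmidt norm $\lesssim M^{s-1}M^{-s}M=1$. This proves Eq. (A4).

Next we bound the source. Since $g$ is in the domain of $H$, it has the form (2):

$$g=G\Big(g'+\sum_{i<j} f'_{ij}\Big),\qquad g'=(H+\lambda)^2\Psi,\qquad f'=f_H+\lambda f.\tag{A6}$$

The integral $\int d^2p\,G^{2-\gamma}$ is bounded, so $G^{-\gamma/2}g\in L^2$. The Cauchy–Schwarz inequality in $\mathbf p$ then gives $\omega^{1+\gamma}\int d^2p\,G|g|\in L^2$.

For large $\lambda$, Eq. (3) divided by $\pi\ln\omega^2$ is a contraction in the norm on the right of Eq. (A4). Therefore

$$(\omega M_*)^sf\in L^2.\tag{A7}$$

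Now fix a channel and write Eq. (3) as

$$\pi\ln(\omega^2)f-\mathcal K_\beta f=S.$$

Let $\hat S\geq|S|$ be the expression for $S$ with $f$ and $g$ replaced by their moduli. By Eq. (A4), $(\omega M_*)^s\hat S\in L^2$. On $\Gamma_\beta$ the other $M_{\beta'}$ are comparable to $\omega$, so $\omega^{1+\gamma}\hat S$ is square integrable there.

At fixed $Y$, introduce the norms

$$\|h\|_\nu^2=\int_{q>\rho}d^2q\;q^2\,(q/\rho)^{2\nu}|h|^2 .$$

The Cauchy–Schwarz inequality gives $\int_{q>\Lambda}|h|\lesssim(\rho/\Lambda)^\gamma\|h\|_\gamma$ for $\Lambda\ge\rho$. We also have $\int_{q<\rho}d^2q\,(\omega M_*)^{-2s}\lesssim\rho^{-2\gamma}$. The bounds above therefore supply a function $\varepsilon(Y)$ such that

$$\int_{q<\rho}(|f|+\hat S)\,d^2q+\|f\|_{s-1}+\|\hat S\|_\gamma\lesssim\varepsilon,\qquad\int dY\rho^{2\gamma}\varepsilon^2\lesssim\|g'\|^2 .\tag{A8}$$

In a pair–pair channel we choose $\varepsilon(\tilde Y)=\varepsilon(Y)$.

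We call a kernel *local* if it is $\lesssim q'/q^3$ for $q'<q$ and $\lesssim q'^{-2}$ for $q'>q$. Young's inequality in the variable $\ln q$ gives three facts, uniformly in $\rho$:

- A local kernel is bounded in $\|\cdot\|_\nu$ for $-2<\nu<1$.
- The kernel $q^{-2}\theta(q-q')$ is bounded for $\nu<0$.
- The kernel $q^{-2}\theta(q'-q)$ is bounded for $\nu>0$.

### 3. Atom–pair channels

For $q>\rho$, define

$$\mathcal Lh=\pi\ln(\tfrac34q^2)\,h-2\int_{q'>\rho}\frac{h(\mathbf q')\,d^2q'}{q^2+q'^2+\mathbf q\cdot\mathbf q'},\qquad\tilde{\mathcal L}h=\mathcal Lh+\frac2{q^2}\int_{q'>\rho}h .$$

The integral part of $\mathcal L$ is bounded for $\nu=s-1<0$, and that of $\tilde{\mathcal L}$ is bounded for $\nu=\gamma$. Since $\ln\rho$ is large, each operator is invertible in the corresponding norm. The inverses are $O(1/\ln\rho)$.

Dropping $M$ from the equation for $f$ changes the logarithm and the kernel by relative amounts $O(\rho^2/q^2)$. For $q'<\rho$, the kernel is $2/q^2+O(\rho/q^3)$. Equation (A8) therefore gives

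$$\mathcal Lf=\frac{2F_0}{q^2}+S_1,\qquad F_0=\int_{q<\rho}f,\qquad |F_0|+\|S_1\|_\gamma\lesssim\varepsilon .$$

Let $\varphi=L(q)/q^2$ and $F(\Lambda)=\pi[L(\Lambda)^2-\mu_1/2]$. Angular integration and Eq. (C1) yield

$$\int_{q'>\rho}\frac{\varphi(q')\,d^2q'}{q^2+q'^2+\mathbf q\cdot\mathbf q'}=\frac{\pi L(q)[L(q)+\mu_0]-F(\rho)}{q^2}+O\Big(\frac{\rho^2\ln\rho}{q^4}\Big).$$

The scale in $L$ was chosen so that $\ln(\frac34q^2)=2[L(q)+\mu_0]$. Hence

$$\mathcal L\varphi=\frac{2F(\rho)}{q^2}+S_2,\qquad\|S_2\|_\gamma\lesssim\ln\rho .$$

Put $\delta f=\tilde{\mathcal L}^{-1}(S_1-AS_2)$. The function $A\varphi+\delta f$ satisfies the same equation as $f$ provided that

$$AF(\rho)-\int_{q>\rho}\delta f=F_0 .$$

This condition is linear in $A$, with coefficient $F(\rho)+O(1)\simeq\pi\ln^2\rho$. It can therefore be solved. Because $\mathcal L$ is injective for $\nu=s-1$, we conclude that

$$f=A\varphi+\delta f\quad(q>\rho),\qquad |A|\ln\rho+\|\delta f\|_\gamma\lesssim\varepsilon .\tag{A9}$$

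The condition on $A$ is equivalent to the sum rule

$$\int_{q<\Lambda}f\,d^2q=A\,F(\Lambda)-\int_{q>\Lambda}\delta f\,d^2q\qquad(\Lambda\ge\rho).\tag{A10}$$

### 4. Pair–pair channels

Split $f$ and $S$ into parts $f_\pm$ and $S_\pm$ that are even and odd under $Y\to\tilde Y$.

For $f_+$, repeat the preceding argument with the kernel (A2), with $\varphi=1/q^2$, and with $F(\Lambda)=\pi\ln\Lambda^2$. The factors of 2 are now absent, and

$$\mathcal L\varphi=\frac{\pi\ln q^2}{q^2}-\frac{\pi}{q^2}\ln\frac{q^2+\rho^2}{\rho^2}=\frac{F(\rho)}{q^2}+O\Big(\frac{\rho^2}{q^4}\Big).$$

This gives Eqs. (A9) and (A10) for $f_+$, with a coefficient $B(Y)=B(\tilde Y)$.

The odd part obeys

$$\pi\ln(\omega^2)f_-+\int d^2q'\,\frac{f_-(\mathbf q')}{q^2+q'^2+M^2}=S_- .\tag{A11}$$

The integral $\int S\,d^2q$ converges absolutely by Eq. (A8). It is the integral, over the relative momenta of both pairs, of a function that is symmetric under their exchange. Hence $\int S_-\,d^2q=0$.

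Define $h(q)=q^{-2}\int_{q'<q}f_-$. Integrating Eq. (A11) over a disc of radius $q$ gives

$$\pi\ln(q^2)\,h+\frac{\pi}{q^2}\int_{q'<q}\!f_-\ln\Big(1+\frac{\omega'^2}{q^2}\Big)+\frac{\pi}{q^2}\int_{q'>q}\!f_-\ln\Big(1+\frac{q^2}{\omega'^2}\Big)=-\frac1{q^2}\int_{q'>q}S_- .$$

Both kernels here are local. The integral in Eq. (A11) equals $h$ plus a local kernel acting on $f_-$. The region $q'<\rho$ contributes sources whose $\gamma$-norm is $\lesssim\varepsilon$.

After division by the logarithms, the system for $(f_-,h)$ is thus a contraction for both $\nu=s-1$ and $\nu=\gamma$. The pair has a finite norm of the first kind, so it coincides with the solution in the second. This gives $\|f_-\|_\gamma+\|h\|_\gamma\lesssim\varepsilon$. Finiteness of $\|h\|_\gamma$ forces $\int f_-\,d^2q=0$.

We may therefore include $f_-$ in $\delta f$. Equations (A9) and (A10) then hold in both kinds of channel, with $A$ standing for $B$ where appropriate.

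### 5. A consequence for $|f|^2$

Write $|f|^2=\sum_\beta\mathbf 1_{\Gamma_\beta}|A|^2\varphi^2+\Delta$. For any $\gamma'<\gamma$,

$$\int\omega^{2+\gamma'}|\Delta|<\infty .\tag{A12}$$

Outside the cones this follows from Eq. (A7). On a cone, the $\mathbf q$ integral is at most a constant times

$$\rho^{\gamma'}\|\delta f\|_\gamma\big(\|\delta f\|_\gamma+\|A\varphi\|_{\gamma'-\gamma}\big)\lesssim\rho^{\gamma'}\varepsilon^2,$$

which is integrable over $Y$.

## Appendix B: Momentum density asymptotic behavior

We insert Eq. (2) into $n=N\int|\Psi|^2$ and set $\mathbf k_1=\mathbf k$. Pairs are labeled by $\alpha$. A term is called *negligible* if its modulus, integrated over $K<k<2K$, is $O(K^{-4-\gamma'})$ for every $\gamma'<\gamma$. All bounds are proportional to $\|g'\|^2$. Since $\gamma<1$ is arbitrary, this is enough for Eq. (8).

### 1. Terms containing $g$

On the shell, $G\lesssim K^{-2}$. The term $|Gg|^2$ is negligible because $G^{-\gamma/2}g\in L^2$. In the interference between $Gg$ and $Gf_\alpha$, we use Eq. (A6) and treat four cases.

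- The shell norms of $Gf_\alpha$ and $G^2g'$ are $O(K^{-1})$ and $O(K^{-4})$. Their product is negligible.
- For $\alpha\ne\alpha'$, the term $G^3f_\alpha^*f'_{\alpha'}$ contributes at most a constant times $K^{-4-\gamma}\int G^{1-\gamma/2}|f_\alpha f'_{\alpha'}|$. This integral is finite, because $\omega^\gamma f\in L^2$ and the kernel $[1+(\omega'/\omega)^\gamma]/(\omega^2+\omega'^2)$ passes the Schur test above.
- For $\alpha=\alpha'$ with $1\notin\alpha$, the relative momentum integrates to $O(\omega^{-4})$, and $\omega\gtrsim K$. The term is negligible, again because $\omega^\gamma f\in L^2$.
- For $\alpha=\alpha'$ with $1\in\alpha$, we have $G^3=k^{-6}[1+O(\min(1,\omega/k))]$.

Only the last case survives. It gives

$$2N(N-1)\,k^{-6}\,\mathrm{Re}\int f^*(f_H+\lambda f).\tag{B1}$$

### 2. Cross terms between different pairs

Two different pairs define a channel. At fixed $Y$, Eq. (A8) gives

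$$\int d^2q\,d^2q'\,G^2|f(\mathbf q)f(\mathbf q')|\lesssim\varepsilon^2\rho^{-4}.$$

The region $\rho>K/10$ is therefore negligible. This disposes of every term in which particle 1 belongs to neither pair.

Now let $\rho<K/10$. Suppose that $u$ satisfies $|u|\lesssim(1+q^2/K^2)^{-1}$ and $|u(\mathbf q)-u(0)|\lesssim q/K$. Define

$$(\varphi,u)=\lim_{\eta\to0}\Big[\int_{q>\eta}\varphi u\,d^2q+F(\eta)u(0)\Big].$$

The sum rule (A10) implies

$$\int fu-A(\varphi,u)=\int_{q<\rho}(f-A\varphi)[u-u(0)]+\int_{q>\rho}\delta f\,[u-u(0)]=O\big(\varepsilon(\rho/K)^\gamma\big).\tag{B2}$$

The small momenta thus enter only through $A$. This is why the lower logarithms are universal.

Let $\tilde{\mathbf k}$ be the momentum of particle 1 in the rest frame of its triple or pair. Then $|\tilde{\mathbf k}-\mathbf k|\le\rho$. Three types of cross term remain:

$$\begin{aligned}
&f^*(\tilde{\mathbf k})\int d^2q\,G^2f(\mathbf q)&&\text{for }\alpha=(jl),\ \alpha'=(1j),\\
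&\int d^2q\,G^2f^*(\mathbf q)f(-\tilde{\mathbf k}-\mathbf q)&&\text{for }\alpha=(1j),\ \alpha'=(1l),\\
&f^*(\tilde{\mathbf k},\tilde Y)\int d^2q\,G^2f(\mathbf q,Y)&&\text{for disjoint pairs.}
\end{aligned}$$

We split the second integral according to which argument of $f$ is larger. In every term, one factor then has an argument larger than $0.45K$. We replace that factor by $A\varphi$ and apply Eq. (B2) to the other. Finally we drop $M$ from $G$ and replace $\tilde{\mathbf k}$ by $\mathbf k$.

Two bounds control these steps:

$$\int_{q>0.45K}|\delta f|\lesssim\varepsilon(\rho/K)^\gamma,\qquad\int|fu|\lesssim\varepsilon\ln^2K.$$

They show that each step has a shell error $\lesssim K^{-4}\varepsilon^2(\rho/K)^\gamma\ln^3K$. By Eq. (A8), this is negligible after integration over $Y$. Extending the integral of $|A|^2$ to all $Y$ is also negligible.

The first two types give $n_2$ and $n_4$, which are evaluated in Appendix C. The third type, together with its complex conjugate, gives

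$$2\pi|B|^2(\ln k^2-1)/k^6 .\tag{B3}$$

### 3. Diagonal terms

If $1\notin\alpha$, integration over the relative momentum of the pair leaves $\pi|f|^2/\omega^2$, with $\omega\gtrsim K$. The contribution of $\Delta$ is negligible by Eq. (A12), and so are the parts of the cones with $\rho>K/10$. In the remaining cones $\mathbf q=\pm\tilde{\mathbf k}$. They give

$$\frac{4\pi}{3}\frac{|A|^2L^2}{k^6}\qquad\text{and}\qquad\frac{\pi|B|^2}{k^6}.\tag{B4}$$

The first of these is $n_1$.

If $1\in\alpha$, we must integrate $|f|^2$ against the angular average

$$\Big\langle\big[(\mathbf k-\tfrac12\mathbf P)^2+\omega^2\big]^{-2}\Big\rangle=\frac1{k^4}+\frac{P^2-2\omega^2}{k^6}+\Theta .\tag{B5}$$

Because $P\le2\omega$, Taylor expansion for $\omega\ll k$ and a direct bound elsewhere give

$$|\Theta|+\omega|\nabla_{P,\omega}\Theta|\lesssim k^{-6}\omega^2\min(1,\omega^2/k^2).$$

The first term of Eq. (B5) produces $C_2/k^4$. In the other two terms we drop $\Delta$. On each cone we also replace $(P,\omega)$ by its value at $M=0$, which is a shift of order $\rho$.

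These replacements change the integral of $\Theta$ by at most a constant times

$$k^{-6-\gamma'}\Big[\int\omega^{2+\gamma'}|\Delta|+\sum_\beta\int dY\,\rho\int_{q>\rho}d^2q\,q^{1+\gamma'}|A\varphi|^2\Big],$$

and the bracket is finite. They change the integral of $P^2-2\omega^2$ by an absolutely convergent constant, which we denote by $-D_1$.

What remains is explicit. With $x=q^2/k^2$ and $w=\sqrt{1+x+x^2}$, an atom–pair cone gives $\pi|A|^2k^{-6}$ times

$$\int_{\rho^2/k^2}^\infty\frac{dx}{x^2}\Big(L+\frac{\ln x}{2}\Big)^2\Big(\frac{1+x}{w^3}-1\Big)\simeq-\frac{L^3-L(\rho)^3}{3}+\sigma_0L^2+\sigma_1L+\frac{\sigma_2}{4}.\tag{B6}$$

The constants $\sigma_j$ are defined in Appendix C. Each triple contributes two such cones, which yields $n_3$. A pair–pair cone gives $\pi|B|^2k^{-6}$ times

$$\int_{\rho^2/k^2}^\infty\frac{dx}{x^2}\Big[\frac1{(1+x)^2}-1\Big]\simeq-2\ln\frac{k^2}{\rho^2}+1 .\tag{B7}$$

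The errors in Eqs. (B6) and (B7) are $\lesssim(\rho/k)^{\gamma'}\ln^2\rho$ for all $\rho$, and so they are negligible.

### 4. The sum

There are $N(N-1)(N-2)/2$ choices of an observed particle and two partners. The four terms (10) add up to $\frac{22}{3}(L^3-b_2L^2-b_1L)$. This gives the logarithms in Eq. (6), with $C_3$ as in Eq. (5).

There are $N(N-1)(N-2)(N-3)/2$ choices of an observed particle, its partner and a second pair. For each choice, Eqs. (B3), (B4) and (B7) add up to $2\pi|B|^2\ln\rho^2/k^6$. No $\ln k$ remains.

To identify the constant, cut off the integral of $(P^2-2\omega^2)|f|^2$ at $T_s<\Lambda$. As $\Lambda\to\infty$, it approaches $D_1$ plus the $Y$ integrals of

$$-\frac{\pi}{3}|A|^2\Big[\frac18\ln^3\frac{9\Lambda}{16}-L(\rho)^3\Big]\qquad\text{and}\qquad-2\pi|B|^2\ln\frac{\Lambda}{\rho^2}$$

for the two kinds of cone. The omitted terms vanish at fixed $Y$ and are bounded by a constant times $\varepsilon^2\ln^3\rho$, so dominated convergence applies. The limit in Eq. (9) therefore exists. It collects $D_1$ and the $\rho$-dependent constants found above. The terms proportional to $\lambda$ cancel against Eq. (B1). This completes the derivation of Eqs. (6)–(9).

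For a trimer at rest, Eqs. (2) and (3) also hold with $\lambda=E_3$ and $g=0$. Applying Eq. (B2) to the right-hand side of Eq. (3) then gives $\delta f=O(q^{-2-\gamma})$ pointwise. With $g=0$, the shell integration was needed only to bound $\delta f$. Hence Eq. (12) holds pointwise.

### 5. Close triples and positivity

Fix $Y$ in the channel of the triple (123). Fourier transform $\Psi$ from $(\mathbf p,\mathbf q)$ to the conjugate Jacobi coordinates $(\mathbf r,\mathbf y)$. The region counted by $\mathcal N_3(R)$ is $r^2/2+2y^2/3<R^2$, and its volume is $3\pi^2R^4/2$.

All terms of Eq. (2) other than the three pairs inside the triple are uniformly bounded by $\int\hat S\,d^2q\lesssim\varepsilon$. The pair (12) gives

$$\frac1{2\pi}\int d^2q\,e^{i\mathbf q\cdot\mathbf y}fK_0(\omega r)=A\int_\rho^\infty\frac{dq}{q}L(q)J_0(qy)K_0(\omega r)+O\big(\varepsilon(1+|\ln r|)\big).$$

This expression is bounded by a constant times $\varepsilon(1+|\ln r|)^3$. Put $\ell=\ln(1/R)$ and let $R\to0$ at fixed $(\mathbf r,\mathbf y)/R$. The expression then behaves as $A\int_0^\ell t(\ell-t)\,dt=A\ell^3/6$.

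The three pairs together give $A\ell^3/2$. Parseval's identity in $Y$ and dominated convergence yield

$$\mathcal N_3(R)\sim\binom N3\,\frac{3\pi^2R^4}{2}\,\frac{\ell^6}{4}\int dY|A|^2,$$

which is Eq. (11).

Finally, the Neumann series for Eq. (3) has positive kernels. The resolvent therefore preserves positivity in momentum space, and the ground state of a cluster can be chosen nonnegative. Then $g\ge0$, so $f\ge0$ and $f\not\equiv0$. By Eq. (A10), $A(Y)=0$ would force $f(\cdot,Y)=0$. Hence $C_3>0$.

## Appendix C: Evaluation of the integrals

Define the finite parts

$$[h]_j=\int_0^\infty\frac{dx}{x}\,\ln^jx\,\big[h(x)-h(0)\theta(1-x)-h(\infty)\theta(x-1)\big].$$

They obey $[xh']_0=h(\infty)-h(0)$ and $[xh']_j=-j[h]_{j-1}$. The substitution $x\to1/x$ multiplies $[h]_j$ by $(-1)^j$.

Put $\mathbf z=\mathbf q/k$, $x=z^2$, $y=|\mathbf z+\hat{\mathbf k}|^2$ and $Z=(1+x+y)/2$. Then $G=1/(k^2Z)$ at $M=0$. The angular averages are $\langle Z^{-1}\rangle=1/w$ and $\langle Z^{-2}\rangle=(1+x)/w^3$.

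Expanding the Mellin transform

$$\int_0^\infty \frac{x^{t-1}dx}{w}=\frac{\pi}{\sin\pi t}\,{}_2F_1\big(t,1-t;1;\tfrac14\big)$$

around $t=0$ gives

$$[1/w]_j=\mu_j,\qquad[x/w]_j=(-1)^j\mu_j\qquad(j=0,1).\tag{C1}$$

From $x^2/w^3=-\frac23x[(x+2)/w]'$ and inversion, we find

$$[x^2/w^3]_0=[x/w^3]_0=\tfrac23,\qquad[x^2/w^3]_1=-[x/w^3]_1=2\mu_0 .$$

**The term $n_2$.** For $h=(1+x)/w^3=1/w-x^2/w^3$, we have $[h]_0=\mu_0-\frac23$ and $[h]_1=\mu_1-2\mu_0$. In the units of Eq. (10),

$$n_2=4L\big(L^2-\tfrac12\mu_1+[h]_0L+\tfrac12[h]_1\big).$$

**The term $n_3$.** The constants in Eq. (B6) are $\sigma_j=[(h-1)/x]_j$. The function $\zeta=(1-w)/x$ satisfies

$$\frac{h-1}{x}=x\zeta'-\frac1{2w}-\frac{x}{w^3},\qquad \zeta=-x\zeta'-\frac1{2w}-\frac xw .$$

Since $\zeta(0)=-\frac12$ and $\zeta(\infty)=-1$, we get $[x\zeta']_0=-\frac12$ and $[x\zeta']_1=-[\zeta]_0=-\frac12+\frac32\mu_0$. Hence

$$\sigma_0=-\tfrac76-\tfrac12\mu_0,\qquad\sigma_1=-\tfrac12+\tfrac72\mu_0-\tfrac12\mu_1 .$$

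**The term $n_4$.** We exclude small discs $x<\eta$ and $y<\eta$, and add the boundary term of $(\varphi,u)$ for each. This gives

$$n_4=2\lim_{\eta\to0}\Big\{2L\Big[\Big(L+\frac{\ln\eta}{2}\Big)^2-\frac{\mu_1}{2}\Big]+\int_{x,y>\eta}\frac{d^2z}{\pi}\,\frac{(L+\frac12\ln x)(L+\frac12\ln y)}{xyZ^2}\Big\}.$$

By the symmetry $x\leftrightarrow y$, the integral equals

$$L^2(\chi_0-2\ln\eta)+L\big(\chi_1-\tfrac12\ln^2\eta\big)+\tfrac14\chi_2+o(1),\qquad\chi_2=\int\frac{d^2z}{\pi}\,\frac{\ln x\,\ln y}{xyZ^2}.$$

For $\chi_0$, we use $1/(xy)=(1/x+1/y)/(2Z-1)$ and take partial fractions in $Z$. Since $[(1+4x^2)^{-1/2}]_0=0$,

$$\chi_0=2\Big[-\frac{1+x}{w^3}-\frac2w+\frac4{\sqrt{1+4x^2}}\Big]_0=\frac43-6\mu_0 .$$

For $\chi_1$, we use $y=2Z-1-x$ and take partial fractions in the same way:

$$\chi_1=\Big[-\frac1{w^3}-\frac{2}{(1+x)^2w}+\frac{4}{(1+x)^2|1-x|}\Big]_1 .$$

The three pieces are evaluated as follows.

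- From $1/w^3=1/w-(x+x^2)/w^3$, we get $[1/w^3]_1=\mu_1$.
- Folding onto $0<x<1$ gives $[(1+x)^{-2}|1-x|^{-1}]_1=-\int_0^1dx\,\ln x/(1+x)^2=\ln2$.
- For the middle piece, let $\tau=x/[(1+x)w]$. It has $[\tau]_0=\ln3$ and, by inversion, $[\tau]_1=0$. The identities

$$\frac1{(1+x)^2w}=\frac1w-\frac32\tau+x\Big(\frac w{1+x}\Big)',\qquad\frac{w}{1+x}=\frac{1+x}{w}-\tau$$

then give $[(1+x)^{-2}w^{-1}]_1=\mu_1-2\mu_0+\ln3$.

Thus $\chi_1=6\mu_0-3\mu_1$, and

$$n_4=4L^3+2\chi_0L^2+2(\chi_1-\mu_1)L+\tfrac12\chi_2 .$$

These results give Eq. (10). The constants left over in $n_3$ and $n_4$ fix the number in Eq. (9):

$$b_0=\frac{3}{44}(\sigma_2+\chi_2).$$
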